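\documentclass{amsart}
\usepackage{amssymb}
\title[Clusters and a Two-Sided Adjacency Lemma]{Maximal $k$-Edge-Colorable Subgraphs, Clusters,\\ and a Two-Sided Adjacency Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\df}{def}
\newcommand{\join}{\vee}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\st}{\colon\,}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}
\begin{abstract}
  Let $M$ be a maximal $k$-edge-colorable subgraph of a multigraph $G$, and
  let $\df(v)=k-d_M(v)$. We prove that if $X$ is a set of vertices of
  positive deficiency that is connected in $G-E(M)$, then
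  $\sum_{z\notin X}\min\{\mu(X,z),\df(z)\}\leq k-\df(X)$, apart from the
  necessary exception $\sizeof{X}=\df(X)=2$. The case $\sizeof{X}=1$ contains
  a theorem of Puleo. The case $\sizeof{X}=2$ gives a two-sided form of
  Vizing's Adjacency Lemma, and shows that a triangle-free simple graph is
  $\Delta$-edge-colorable if no vertex has more than $\Delta/2$ neighbors of
  maximum degree. We also prove Puleo's conjecture on $k$-optimal sets.
\end{abstract}
\maketitle

\section{Introduction}
All multigraphs in this paper are finite and loopless. A multigraph is
\emph{$k$-edge-colorable} if its edges can be given colors from
$[k]=\{1,\ldots,k\}$ so that edges with a common endpoint receive different
colors. For disjoint vertex sets $X$ and $Y$ in a multigraph $G$, let
$\mu(X,Y)$ be the number of edges of $G$ between $X$ and $Y$. We drop the
braces around single vertices, and we put $\mu(v)=\max_{w\neq v}\mu(v,w)$.
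The basic upper bound of the subject is Vizing's Theorem, which we state in
the sharper form due to Ore.
\begin{theorem}[Vizing~\cite{vizing}, Ore~\cite{ore}]\label{thm:ore}
  If $d(v)+\mu(v)\leq k$ for every vertex $v$ of a multigraph $G$, then $G$
  is $k$-edge-colorable.
\end{theorem}
Puleo extended this theorem to every value of $k$ by studying maximal
$k$-edge-colorable subgraphs, which we always take to be spanning.
\begin{theorem}[Puleo~\cite{puleo}]\label{thm:puleo}
  Let $M$ be a maximal $k$-edge-colorable subgraph of a multigraph $G$, and
  let $F=\{z\st d_M(z)\leq k-\mu(z)\}$. If $d_M(v)<k$, then at most $d_M(v)$
  edges of $G$ join $v$ to $F$.
\end{theorem}
Define the \emph{deficiency} of $v$ by $\df(v)=k-d_M(v)$, let
$\df(X)=\sum_{v\in X}\df(v)$, and call $v$ \emph{deficient} if $\df(v)>0$.
Theorem~\ref{thm:puleo} gives a separate bound $k-\df(v)$ at each deficient
vertex. We prove that deficient vertices linked by uncolored edges must share
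a single such bound.
\begin{theorem}\label{thm:simple-main}
  Let $M$ be a maximal $k$-edge-colorable subgraph of a multigraph $G$, and
  let $X$ be a set of deficient vertices inducing a connected subgraph of
  $G-E(M)$. Unless $\sizeof{X}=\df(X)=2$, we have
  \[ \sum_{z\in V(G)-X}\min\{\mu(X,z),\df(z)\}\leq k-\df(X). \]
\end{theorem}
When $X=\{v\}$, the right side is $d_M(v)$ and each $z\in F-\{v\}$
contributes $\mu(v,z)$ to the left side, so Theorem~\ref{thm:puleo} follows.
The main gain is for larger $X$. Keeping just $1$ from each nonzero term
gives the following.
\begin{corollary}\label{cor:nbrs}
  Under the hypotheses of Theorem~\ref{thm:simple-main}, and with the same
  exception, at most $k-\df(X)$ deficient vertices outside $X$ have a
  neighbor in $X$.
\end{corollary}
For example, let $G$ be a triangle-free simple graph of maximum degree
$\Delta$ that is not $\Delta$-edge-colorable, but becomes so when an edge
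$xy$ is deleted, where $d(x)=d(y)=\Delta-1$. Vizing's Adjacency Lemma,
applied at both ends, gives four vertices of degree $\Delta$ in
$N(x)\cup N(y)$. Corollary~\ref{cor:nbrs} gives $\Delta$ of them.

The exception cannot be removed. Let $P^*$ be the Petersen graph with one
vertex deleted, and let $xy$ be an edge joining two of its vertices of degree
$3$. It is well known that $P^*-xy$ is $3$-edge-colorable and that $P^*$ is
not. Since $x$ and $y$ have distinct neighbors of degree $2$, taking
$X=\{x,y\}$ makes the left side $2$ and the right side $1$.

We obtain Theorem~\ref{thm:simple-main} from a stronger statement, in which
the vertices outside $X$ also pool their deficiencies.
\begin{definition}
  A \emph{cluster} is the vertex set of a component of the subgraph of
  $G-E(M)$ induced by the deficient vertices.
\end{definition}
\begin{theorem}\label{thm:main}
  Let $M$ be a maximal $k$-edge-colorable subgraph of a multigraph $G$, let
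  $C$ be a cluster, and let $X$ be a nonempty subset of $C$. Unless
  $\sizeof{X}=\df(C)=2$, we have
  \[ \sum_{Z\neq C}\min\{\mu(X,Z),\df(Z)\}\leq k-\df(C), \]
  where the sum is over all other clusters.
\end{theorem}
The bound is sharp. If $k$ is odd, $M=K_k$, and $G$ is obtained from $M$ by
doubling any set of edges, then equality holds for every $C$ and $X$.

To deduce Theorem~\ref{thm:simple-main}, let $C$ be the cluster containing
$X$. The vertices of $C-X$ contribute at most $\df(C)-\df(X)$ to the sum in
that theorem, the vertices of another cluster $Z$ contribute at most
$\min\{\mu(X,Z),\df(Z)\}$, and all other terms vanish.

Theorem~\ref{thm:main} also contains the detailed version of
Theorem~\ref{thm:puleo} proved in \cite[Theorem~1.6]{puleo}. For a deficient
vertex $v$, let $F(v)$ be the set of neighbors $w$ with $\mu(v,w)\leq\df(w)$,
and let $U(v)$ consist of those $w\in F(v)$ joined to $v$ by an edge outside
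$M$. After rearranging, that result says
\[ \sum_{w\in U(v)}\df(w)+\sum_{w\in F(v)-U(v)}\mu(v,w)\leq k-\df(v). \]
Since $U(v)$ lies in the cluster of $v$, this follows by grouping the terms
as above, with $X=\{v\}$.

Several earlier results are close to ours. Components of uncolored edges were
studied by Sanders and Steurer~\cite{SS} and by Kami\'nski and
Kowalik~\cite{KK}, and our starting point, that no color is missing twice in
such a component, comes from their work. For one uncolored edge $xy$,
Stiebitz, Scheide, Toft, and Favrholdt~\cite[Theorem~2.17]{stiebitz} proved
that no color is missing twice in the union of a fan at $x$ and a fan at $y$,
provided that $\df(\{x,y\})\geq3$; Cao, Chen, and Qi~\cite{CCQ} extended this
to larger double fans. These results concern the neighbors reached by a fan
in a given coloring, whereas Theorem~\ref{thm:main} counts all deficient
neighbors. Special cases of Corollary~\ref{cor:nbrs} appear in
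\cite{CCJS,CCS}, as we explain in Section~\ref{sec:VAL}. When $k>\Delta(G)$,
the obstructions to $k$-edge-colorability are described by the
Goldberg--Seymour Conjecture, proved by Chen, Jing, and Zang~\cite{CJZ}. We
need no such assumption, and our applications to simple graphs have
$k=\Delta(G)$.

Theorem~\ref{thm:puleo} was motivated by triangle packing. Let $\nu(G)$ be
the largest number of edge-disjoint triangles in $G$, and let $\tau(G)$ be
the least number of edges meeting all triangles. Tuza~\cite{tuza} conjectured
that $\tau(G)\leq2\nu(G)$ for simple graphs; a recent preprint~\cite{third}
obtains the constant $8/3$. Puleo~\cite{puleo} verified the conjecture for
the join of an independent set with a triangle-free simple graph $H$, and
Theorem~\ref{thm:simple-main} allows $H$ to be a multigraph. Both proofs use
the function
\[ \phi_k(D)=k\sizeof{D}-\sizeof{E(G[D])}. \]
A set $D\subset V(G)$ is \emph{$k$-optimal} if it maximizes $\phi_k$ and
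$\Delta(G[D])\leq k-1$. Puleo conjectured the following statement for
$k$-optimal sets in simple graphs \cite[Conjecture~4.10]{puleo}, and proved
it for chordal graphs~\cite{puleo-favaron}.
\begin{theorem}\label{thm:kcover}
  If $G$ is a multigraph and $D\subset V(G)$ maximizes $\phi_k$, then $G$ has
  a $k$-edge-colorable subgraph in which every vertex outside $D$ has degree
  $k$.
\end{theorem}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In
Section~\ref{sec:class1} we derive a sufficient condition for
$\Delta$-edge-colorability. Section~\ref{sec:tuza} treats Tuza's Conjecture
and proves Theorem~\ref{thm:kcover}, and Section~\ref{sec:VAL} gives the
consequences for adjacency lemmas.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In this section a \emph{coloring} is a proper $k$-edge-coloring of $M$. Given
a coloring, let $O(v)$ be the set of colors missing at $v$, so that
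$\sizeof{O(v)}=\df(v)$, and let $O(A)=\bigcup_{v\in A}O(v)$. For distinct
colors $\alpha$ and $\beta$, an \emph{$[\alpha,\beta]$-chain} is a component
of the spanning subgraph of $M$ formed by the edges of these two colors. It
is an even cycle or a path, possibly with only one vertex. \emph{Switching}
a chain, that is, exchanging the two colors on it, gives another coloring. At
most two vertices of an $[\alpha,\beta]$-chain miss $\alpha$ or $\beta$, and
switching can change $O(v)$ only at those vertices.

\begin{definition}
  A set $A$ of deficient vertices is \emph{rigid} if, in every coloring, the
  sets $O(v)$ for $v\in A$ are pairwise disjoint.
\end{definition}
The first two lemmas are known (see \cite{KK,SS}); we include their short
proofs.
\begin{lemma}\label{lem:linked}
  If $A$ is rigid and $\alpha,\beta\in O(A)$ are distinct, then the vertices
  of $A$ missing $\alpha$ or $\beta$ lie on one $[\alpha,\beta]$-chain, and
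  no other vertex of that chain misses $\alpha$ or $\beta$.
\end{lemma}
\begin{proof}
  Let $u,v\in A$ miss $\alpha,\beta$ respectively. If $u=v$, then this vertex
  is a chain by itself. Otherwise $u$ and $v$ are the two ends of one chain,
  or else switching the chain through $u$ would make both of them miss
  $\beta$.
\end{proof}
\begin{lemma}\label{lem:rigid}
  Every cluster is rigid.
\end{lemma}
\begin{proof}
  By the maximality of $M$, two deficient vertices joined by an edge outside
  $M$ form a rigid pair. It therefore suffices to show that if $u,v,w$ are
  distinct and both $\{u,v\}$ and $\{v,w\}$ are rigid, then so is $\{u,w\}$.
  Suppose that $\alpha\in O(u)\cap O(w)$ in some coloring, and take
  $\beta\in O(v)$. By Lemma~\ref{lem:linked}, the $[\alpha,\beta]$-chain
  through $v$ contains $u$ and $w$. It thus has three vertices missing
  $\alpha$ or $\beta$, which is impossible.
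\end{proof}

Suppose now that Theorem~\ref{thm:main} fails for $C$ and $X$. For each
cluster $Z\neq C$, choose $\min\{\mu(X,Z),\df(Z)\}$ edges between $X$ and
$Z$, and call the chosen edges \emph{spokes}. There are more than $k-\df(C)$
spokes, and they all lie in $M$, since they join different clusters. For a
spoke $e$, let $x_e$ be its end in $X$, let $z_e$ be its other end, and let
$Z_e$ be the cluster containing $z_e$.

We attach a missing color to each spoke and study a minimal set of spokes
that involves too few colors. For edges at a single vertex, counting
arguments of this kind were used by Ehrenfeucht, Faber, and
Kierstead~\cite{EFK} and by Rabern~\cite{rabern}; Cranston and
Rabern~\cite{CR} conjectured an extension of the latter from stars to trees.

\begin{definition}
  Let $S$ be a set of spokes. Consider a coloring $\psi$ together with a
  \emph{label} $h(e)\in O(Z_e)$ for each $e\in S$, where spokes going to the
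  same cluster have distinct labels. The \emph{anchor} $a_e$ is the unique
  vertex of $Z_e$ missing $h(e)$. Each $e\in S$ has two \emph{entries}, its
  color $\psi(e)$ and its label $h(e)$. A color is \emph{inner} if it lies in
  $O(C)$, and \emph{outer} if it is not inner and occurs as an entry. The
  pair $(\psi,h)$ is a \emph{state on $S$} if there are fewer than
  $\sizeof{S}$ outer colors. Its \emph{rank} is the number of inner entries,
  counted with multiplicity.
\end{definition}
By Lemma~\ref{lem:rigid}, we always have $\sizeof{O(Z)}=\df(Z)$ for every
cluster $Z$. Hence the set of all spokes can be labeled, and any labeling
gives a state, as only $k-\df(C)$ colors are not inner. Fix a minimal set $S$
of spokes admitting a state. It is nonempty; write $\sizeof{S}=n+1$. From now
on, ``spoke'' means a member of $S$ and ``state'' means a state on $S$.

\begin{lemma}\label{lem:count}
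  Every state has exactly $n$ outer colors, each occurring on at least two
  spokes. Consequently every state has rank at most $2$, and in a state of
  rank $2$ each outer color occurs as exactly two entries.
\end{lemma}
\begin{proof}
  If there were fewer than $n$ outer colors, then deleting any spoke from $S$
  would leave a state on a smaller set. If an outer color occurred on only
  one spoke, then deleting that spoke would do so. Thus at least $2n$ of the
  $2n+2$ entries are outer.
\end{proof}

Let each of $\alpha,\beta$ be inner or outer in a given state. To
\emph{switch an $[\alpha,\beta]$-chain in the state}, we switch it in $\psi$
and also exchange $\alpha$ and $\beta$ in every label whose anchor lies on
the chain.
\begin{observation}
  Switching a chain in a state gives a state with the same anchors.
\end{observation}
\begin{proof}
  Each label is still missing at its anchor. Labels with the same anchor
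  remain distinct because they undergo the same permutation, and labels with
  different anchors in one cluster are distinct by rigidity. The set of
  colors that are inner or outer does not grow, and there are still $\df(C)$
  inner colors, so the number of outer colors does not increase.
\end{proof}

\begin{lemma}\label{lem:repeat}
  If two spokes have the same outer label in a state, and some inner color
  does not occur as an entry, then there is a state of greater rank with an
  inner label.
\end{lemma}
\begin{proof}
  Let $\beta$ be the repeated label, let $\theta$ be the unused inner color,
  and let $u\in C$ miss $\theta$. The two spokes have distinct anchors, both
  missing $\beta$, so one of these anchors lies on a $[\beta,\theta]$-chain
  avoiding $u$. Switch this chain. The inner colors do not change, since $u$
  is the only vertex of $C$ missing $\beta$ or $\theta$. Every entry that
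  changes goes from $\beta$ to $\theta$, and at least one label does so.
\end{proof}

\begin{definition}
  A new state is a \emph{refinement} of an old one if each $v\in C$ has the
  same set $O(v)$ in both, and every entry in which they differ is inner in
  the new state.
\end{definition}
Inner entries stay inner under refinement, and a refinement of a refinement
is a refinement. By Lemma~\ref{lem:count}, refining a state of rank $2$
changes no outer entry.

Suppose that $h(e)=\alpha$ is inner and that $\gamma$ is another inner color.
By Lemma~\ref{lem:linked}, the $[\alpha,\gamma]$-chain through $a_e$ contains
no vertex of $C$ missing $\alpha$ or $\gamma$. Switching it therefore gives a
refinement, with the same anchors, in which $h(e)=\gamma$. We call this
\emph{relabeling $e$ with $\gamma$}. It recolors no edge at the vertex of $C$
that misses $\gamma$.

\begin{lemma}\label{lem:anchor}
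  A state in which $h(e)$ is inner has a refinement in which $a_e=z_e$ and no
  spoke has color $h(e)$.
\end{lemma}
\begin{proof}
  We first obtain the second property without changing the anchors. Since the
  rank is at most $2$, at most one spoke $f$ has an inner color. If
  $\psi(f)=h(e)$, relabel $e$ with a color in $O(x_f)$. No spoke changes
  color, and the new label differs from $\psi(f)$.

  So assume that no spoke has color $\alpha=h(e)$. If $a_e\neq z_e$, take
  $\beta\in O(z_e)$. By Lemma~\ref{lem:linked} applied to $Z_e$, the vertices
  $a_e$ and $z_e$ are the ends of an $[\alpha,\beta]$-chain. Switch this
  chain in $\psi$, this time leaving all labels as they are. Its ends trade
  the missing colors $\alpha$ and $\beta$, so $O(Z_e)$ is unchanged, as is
  $O(v)$ for every $v\notin Z_e$. Hence the labels remain valid. As no spoke
  had color $\alpha$, every entry that changes becomes $\alpha$. We thus have
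  a refinement with $a_e=z_e$, and repeating the first step finishes the
  proof.
\end{proof}

\begin{lemma}\label{lem:pivot}
  If $h(e)$ is inner in a state, then $\delta=\psi(e)$ is outer. Moreover,
  the state has a refinement of rank $2$ such that:
  \begin{enumerate}
  \item[(i)] $e$ has color $\delta$, and its label $\gamma$ lies in
    $O(x_e)\cap O(z_e)$ and occurs on a second spoke;
  \item[(ii)] exchanging the two entries of $e$ gives a state of rank $2$ in
    which $\delta$ is inner.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:anchor}, and then relabel $e$ if necessary so that its
  label $\gamma$ lies in $O(x_e)$. Let $\delta'$ be the color of $e$ in this
  refinement. Both ends of $e$ miss $\gamma$, so $e$ forms a
  $[\gamma,\delta']$-chain by itself. Switching it exchanges the entries of
  $e$. No other entry changes, since any other label anchored at $z_e$
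  differs from both $\gamma$ and $\delta'$.

  After the switch, $x_e$ misses $\delta'$ in place of $\gamma$. Since $C$ is
  rigid, $\delta'$ must have been outer before the switch. By the definition
  of refinement, $\delta'=\delta$ and this color was outer in the original
  state. Now $\delta$ is outer before the switch and $\gamma$ is outer after
  it, so each occurs on at least two spokes by Lemma~\ref{lem:count}. As
  $\gamma$ is inner before the switch and $\delta$ is inner after it, both
  states have rank $2$.
\end{proof}

We can now dispose of the case $X=\{x\}$. Here the $n+1$ spokes have distinct
colors, so in every state some spoke has an inner color. Also, some state has
an inner label. Indeed, in a state with no inner label, two labels coincide
and no color of $O(x)$ is an entry, so Lemma~\ref{lem:repeat} applies.
Lemma~\ref{lem:pivot} now gives a state in which a color of $O(x)$ occurs on
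two spokes, necessarily as their labels. This state has rank at least $3$, a
contradiction.

Hence $\sizeof{X}\geq2$, and the hypothesis of Theorem~\ref{thm:main} gives
$\df(C)\geq3$. Since no state has rank greater than $2$, every state has an
inner color that is not an entry. Lemma~\ref{lem:repeat} therefore yields the
following.
\begin{observation}\label{obs:labels}
  Some state has an inner label. In a state of rank $2$, no two spokes have
  the same outer label.
\end{observation}

\begin{lemma}\label{lem:outer}
  In a state with an inner label, every spoke has an outer color.
\end{lemma}
\begin{proof}
  Suppose that $h(e)$ and $\psi(f)$ are both inner. By
  Lemma~\ref{lem:anchor}, we may assume that $a_e=z_e$ and that
  $\alpha=h(e)$ differs from $\psi(f)$. These are the only inner entries, and
  $\delta=\psi(e)$ is outer by Lemma~\ref{lem:pivot}. By
  Observation~\ref{obs:labels}, the $n$ spokes other than $e$ have distinct
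  outer labels, so one of them, say $g$, has label $\delta$. By
  Lemma~\ref{lem:count}, the only entries equal to $\alpha$ or $\delta$ are
  $h(e)$, $\psi(e)$, and $h(g)$.

  Let $u\in C$ miss $\alpha$. The vertices $u$, $z_e$, and $a_g$ each miss
  $\alpha$ or $\delta$. They are distinct, since only $u$ lies in $C$ and
  $z_e$ does not miss $\delta$. Switching an $[\alpha,\delta]$-chain that
  avoids $u$ preserves the inner colors and $\psi(f)$. It exchanges the
  entries of $e$ if the chain contains $z_e$, and otherwise changes neither
  of them.

  If the $[\alpha,\delta]$-chain through $a_g$ avoids $u$, then switching it
  makes $h(g)$ inner and gives a state of rank $3$, a contradiction.
  Otherwise that chain has ends $u$ and $a_g$, so the chain through $z_e$
  contains neither vertex. Switching the chain through $z_e$ then gives a
  state of rank $2$ with $h(e)=h(g)=\delta$, contrary to
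  Observation~\ref{obs:labels}.
\end{proof}

We are ready to finish the proof of Theorem~\ref{thm:main}. By
Observation~\ref{obs:labels} and Lemma~\ref{lem:pivot}, there is a state of
rank $2$ with an inner label. We claim that it has distinct spokes
$e_0,\ldots,e_p$, with $p\geq1$, such that
\begin{equation}\label{eq:seq}
  \psi(e_0)=\psi(e_1),\qquad h(e_i)=\psi(e_{i+1})\ \text{ for }1\leq i<p,
  \qquad h(e_p)\text{ is inner}.
\end{equation}
By Lemma~\ref{lem:outer}, all $n+1$ spokes have outer colors, so two spokes
$e_0,e_1$ have the same color. This color is not a label, since it occurs as
exactly two entries. Each outer label occurs as exactly two entries but only
once as a label, so it is the color of exactly one spoke. Starting at $i=1$,
and for as long as $h(e_i)$ is outer, let $e_{i+1}$ be the spoke of color
$h(e_i)$. This spoke is neither $e_0$ nor $e_1$. Furthermore, if
$e_{i+1}=e_{j+1}$ with $i,j\geq1$, then $h(e_i)=h(e_j)$ and so $e_i=e_j$.
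Thus no spoke is repeated, and the process stops at a spoke with an inner
label. This proves the claim.

Among all states of rank $2$ and all sequences of distinct spokes satisfying
\eqref{eq:seq}, choose a state and a sequence with $p$ minimum. By
Lemma~\ref{lem:outer}, the entries in the equations of \eqref{eq:seq} are
outer, so \eqref{eq:seq} holds in every refinement. Pass to the refinement
given by Lemma~\ref{lem:pivot} for $e_p$, and exchange the entries of $e_p$.
In the resulting state of rank $2$, the former color $\delta$ of $e_p$ is
inner and is the label of $e_p$. If $p=1$, then $e_0$ has the inner color
$\delta$, contradicting Lemma~\ref{lem:outer}. If $p>1$, then
$h(e_{p-1})=\delta$, so $e_0,\ldots,e_{p-1}$ satisfies \eqref{eq:seq},
contradicting the choice of $p$. This proves Theorem~\ref{thm:main}.\qed

\section{Neighbors of Maximum Degree}\label{sec:class1}
In this section $G$ is a simple graph with maximum degree $\Delta$. Its
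\emph{core} $G_\Delta$ is the subgraph induced by the vertices of degree
$\Delta$. Two central results on $\Delta$-edge-colorability assume that the
core is very sparse.
\begin{theorem}[Fournier~\cite{fournier}]\label{thm:fournier}
  If $G_\Delta$ is a forest, then $G$ is $\Delta$-edge-colorable.
\end{theorem}
\begin{theorem}[Cao--Chen--Jing--Shan~\cite{CCJS}]\label{thm:core}
  If $G$ is connected, $\Delta\geq4$, and $\Delta(G_\Delta)\leq2$, then $G$
  is $\Delta$-edge-colorable unless
  $\sizeof{E(G)}>\Delta\lfloor\sizeof{V(G)}/2\rfloor$.
\end{theorem}
Theorem~\ref{thm:fournier} was extended to multigraphs by Puleo~\cite{puleo}
and further by McDonald and Puleo~\cite{MP}. Corollary~\ref{cor:nbrs} gives a
condition of a different kind. It restricts the graph outside the core as
well, but it allows the core to be regular of degree as large as $\Delta/2$.
Let $s(v)$ be the number of neighbors of $v$ having degree $\Delta$, and let
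$c(x,y)$ be the number of common neighbors of $x$ and $y$ having degree less
than $\Delta$.
\begin{theorem}\label{thm:class1}
  If $s(x)+s(y)+c(x,y)\leq\Delta$ for every edge $xy$ with $d(x)=\Delta$,
  then $G$ is $\Delta$-edge-colorable.
\end{theorem}
\begin{proof}
  Suppose not, and let $H$ be a minimal subgraph of $G$ that is not
  $\Delta$-edge-colorable. Then $H$ is connected, and it has a vertex of
  degree $\Delta$ by Theorem~\ref{thm:ore}. If $\Delta\leq2$, then $H$ is an
  odd cycle, whose edges violate the hypothesis. So $\Delta\geq3$.

  We check that $H$ is not regular. Otherwise, take an edge $uv$ of $H$ and a
  $\Delta$-edge-coloring of $H-uv$. The vertices $u$ and $v$ miss one color
  each, these colors differ, and no other vertex misses a color. The color
  missing at $u$ shows that $\sizeof{V(H)}$ is odd, while a third color shows
  that it is even.

  Hence $H$ has an edge $xy$ with $d_H(x)=\Delta>d_H(y)$. Apply
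  Corollary~\ref{cor:nbrs} to $H$ with $k=\Delta$, $M=H-xy$, and
  $X=\{x,y\}$, noting that $\df(X)=\Delta+2-d_H(y)\geq3$. It shows that at
  most $d_H(y)-2$ vertices of $N=(N_H(x)\cup N_H(y))-X$ have degree less than
  $\Delta$ in $H$. If $x$ and $y$ have $t$ common neighbors in $H$, then
  $\sizeof{N}=\Delta+d_H(y)-2-t$. So at least $\Delta-t$ vertices of $N$ have
  degree $\Delta$ in $G$.

  Each vertex of $N$ having degree $\Delta$ in $G$ is counted by $s(x)+s(y)$.
  Each of the $t$ common neighbors is either counted a second time or counted
  by $c(x,y)$. Finally, $s(y)$ counts $x$. Therefore
  $s(x)+s(y)+c(x,y)\geq(\Delta-t)+t+1$, contrary to the hypothesis.
\end{proof}
\begin{corollary}
  If $G$ is triangle-free and every vertex has at most $\Delta/2$ neighbors
  of degree $\Delta$, then $G$ is $\Delta$-edge-colorable.
\end{corollary}
When $\Delta=3$, the graph $P^*$ shows that the bound $\Delta$ in
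Theorem~\ref{thm:class1} cannot be raised. For $\Delta\geq4$ it cannot be
raised to $\Delta+2$. To see this, let $J_\Delta$ be obtained by joining every
vertex of a cycle of length $\Delta-1$ to each of $\Delta-2$ independent
vertices. Every edge of $J_\Delta$ has $s(x)+s(y)+c(x,y)\leq\Delta+2$.
However, $J_\Delta$ has $2\Delta-3$ vertices and
$(\Delta-1)^2>\Delta(\Delta-2)$ edges, so it is not $\Delta$-edge-colorable.

\section{Tuza's Conjecture}\label{sec:tuza}
Let $\phi_k(G)=\max_{D\subset V(G)}\phi_k(D)$. For simple graphs, the next
inequality was obtained in \cite{puleo} by summing Theorem~\ref{thm:puleo}
over $F$. In a multigraph there may be deficient vertices outside $F$, and
Theorem~\ref{thm:simple-main} accounts for these too.
\begin{theorem}\label{thm:alphi}
  If $M$ is a maximal $k$-edge-colorable subgraph of a multigraph $G$, then
  $2\sizeof{E(M)}\geq k\sizeof{V(G)}-\phi_k(G)$.
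\end{theorem}
\begin{proof}
  Let $R_1$ be the set of deficient vertices. While $R_i\neq\emptyset$,
  choose $v_i\in R_i$ and set
  \[ B_i=\{v_i\}\cup\{z\in R_i-\{v_i\}\st\mu(v_i,z)>\df(z)\},
     \qquad R_{i+1}=R_i-B_i. \]
  Theorem~\ref{thm:simple-main} with $X=\{v_i\}$ gives
  $\df(B_i)+\mu(v_i,R_{i+1})\leq k$. Let $D$ be the set of all the $v_i$.
  Every edge of $G[D]$ is counted by some $\mu(v_i,R_{i+1})$, and the sets
  $B_i$ partition $R_1$. Hence
  \[ k\sizeof{V(G)}-2\sizeof{E(M)}=\sum_i\df(B_i)
     \leq k\sizeof{D}-\sizeof{E(G[D])}\leq\phi_k(G).\qedhere \]
\end{proof}
Chapuy, DeVos, McDonald, Mohar, and Scheide~\cite{CDMMS} studied Tuza's
Conjecture for multigraphs, where parallel edges count as distinct in the
definitions of $\nu$ and $\tau$. Let $I_k\join H$ be obtained from $H$ by
adding an independent set $I_k$ of $k$ new vertices, each joined by one edge
to every vertex of $H$. The translation used in \cite{puleo} now gives the
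following.
\begin{corollary}
  Every triangle-free multigraph $H$ satisfies
  $\tau(I_k\join H)\leq2\nu(I_k\join H)$.
\end{corollary}
\begin{proof}
  Color a maximal $k$-edge-colorable subgraph $M$ of $H$, and extend each
  edge of color $i$ to a triangle using the $i$th vertex of $I_k$. These
  triangles are edge-disjoint, so $\nu(I_k\join H)\geq\sizeof{E(M)}$. For any
  $D\subset V(H)$, every triangle contains an edge of $H[D]$ or an edge
  between $I_k$ and $V(H)-D$. Thus
  $\tau(I_k\join H)\leq k\sizeof{V(H)}-\phi_k(H)$, and
  Theorem~\ref{thm:alphi} applies.
\end{proof}

We turn to Theorem~\ref{thm:kcover}, whose proof does not use
Theorem~\ref{thm:main}. Two of its ingredients come from
Puleo~\cite{puleo-favaron}: comparing $D$ with another set to verify a
Hall-type condition, and extracting matchings from the directed paths given
by coloring the bipartite split of an orientation. In that paper, the edges
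meeting $D$ and the edges avoiding $D$ are handled in separate steps. We
instead select both kinds of edge with one flow and color them together.
\begin{proof}[Proof of Theorem~\ref{thm:kcover}]
  Let $V=V(G)$ and $Y=V-D$. Order $V$ so that the vertices of $D$ come last.
  Discard the edges of $G[D]$, and direct every other edge from its earlier
  end to its later end. Let $B$ be the bipartite multigraph with parts $Y$
  and $V'=\{v'\st v\in V\}$ that has one edge $uv'$ for each arc from $u$ to
  $v$.

  We claim that $B$ has a subgraph $B_0$ in which every vertex of $Y$ has
  degree $k$ and every vertex of $V'$ has degree at most $k$. Join a source
  to each vertex of $Y$ and each vertex of $V'$ to a sink, using arcs of
  capacity $k$, and direct the edges of $B$ from $Y$ to $V'$ with capacity
  $1$. By the integral max-flow min-cut theorem, it suffices to show that
  \begin{equation}\label{eq:cut}
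    q(S,T)\geq k\sizeof{S}-k\sizeof{T}
    \qquad\text{for all $S\subset Y$ and $T\subset V$,}
  \end{equation}
  where $q(S,T)$ counts the arcs of our orientation with tail in $S$ and head
  outside $T$.

  Let $S_0=S-T$ and $D_0=D-T$. Every edge within $S_0$, and every edge
  between $S_0$ and $D_0$, is counted by $q(S,T)$. Therefore
  \begin{align*}
    \phi_k(D)\geq\phi_k(S_0\cup D_0)
    &\geq\phi_k(D)+k\sizeof{S_0}-k\sizeof{T\cap D}-q(S,T)\\
    &\geq\phi_k(D)+k\sizeof{S}-k\sizeof{T}-q(S,T),
  \end{align*}
  where the last step uses $\sizeof{S_0}\geq\sizeof{S}-\sizeof{T\cap Y}$.
  This proves \eqref{eq:cut}.

  By K\H{o}nig's edge-coloring theorem, $B_0$ decomposes into $k$ matchings,
  each covering $Y$. They correspond to disjoint arc sets $A_1,\ldots,A_k$ in
  $G$. In each $A_i$, every vertex of $Y$ has outdegree $1$, every vertex of
  $D$ has outdegree $0$, and every vertex has indegree at most $1$. As the
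  orientation is acyclic, $A_i$ consists of vertex-disjoint directed paths
  that cover $Y$ and end in $D$. Take the first, third, fifth, \ldots\ edges
  of each path. They cover every vertex of the path except possibly the last,
  so together they form a matching $M_i$ covering $Y$. The subgraph
  $M_1\cup\cdots\cup M_k$ is as required.
\end{proof}

\section{Theorem~\ref{thm:main} and Vizing's Adjacency Lemma}\label{sec:VAL}
Let $\chi'(G)$ be the least $k$ for which $G$ is $k$-edge-colorable, and call
an edge \emph{critical} if deleting it lowers $\chi'$. Suppose that
$\chi'(G)=k+1$ with $k\geq\Delta(G)$, and let $M$ be obtained by deleting one
critical edge $xy$. Then $M$ is a maximal $k$-edge-colorable subgraph, the
set $C=\{x,y\}$ is a cluster, every other cluster is a single vertex, and
\begin{equation}\label{eq:budget}
  k-\df(C)=d(x)+d(y)-k-2.
\end{equation}

Taking $X$ to be one end of the edge gives Andersen's multigraph form of
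Vizing's Adjacency Lemma. Its simple-graph case was derived in \cite{puleo}
from the detailed version of Theorem~\ref{thm:puleo}.
\begin{lemma}[Andersen~\cite{andersen}]\label{lem:VAL}
  If $xy$ is a critical edge of a multigraph $G$ with
  $\chi'(G)=\max_v[d(v)+\mu(v)]$, then at least $\chi'(G)-d(x)-\mu(x,y)+1$
  neighbors $z\neq x$ of $y$ satisfy $d(z)+\mu(y,z)=\chi'(G)$.
\end{lemma}
\begin{proof}
  Let $k=\chi'(G)-1$, and let $r$ be the number of such neighbors. For
  $z\notin\{x,y\}$, the quantity $\min\{\mu(y,z),k-d(z)\}$ equals
  $\mu(y,z)-1$ if $z$ is one of them, and $\mu(y,z)$ otherwise. By
  Theorem~\ref{thm:main} with $X=\{y\}$ and by \eqref{eq:budget},
  \[ d(y)-\mu(x,y)-r\leq d(x)+d(y)-k-2, \]
  so $r\geq k+2-d(x)-\mu(x,y)$.
\end{proof}

Taking $X=\{x,y\}$ instead, we find that the same bound \eqref{eq:budget}
holds for both ends together. The degree hypothesis below says exactly that
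$\df(C)\geq3$.
\begin{theorem}\label{thm:twosided}
  Let $xy$ be a critical edge of a multigraph $G$ with $\chi'(G)=k+1$, where
  $k\geq\Delta(G)$. If $\min\{d(x),d(y)\}<k$, then
  \[ \sum_{z\notin\{x,y\}}\min\{\mu(x,z)+\mu(y,z),\,k-d(z)\}
     \leq d(x)+d(y)-k-2. \]
\end{theorem}
\begin{corollary}\label{cor:twosided}
  Let $G$ be a simple graph with maximum degree $\Delta$ and
  $\chi'(G)=\Delta+1$. Let $xy$ be a critical edge with $d(y)<\Delta$, and
  let $N=(N(x)\cup N(y))-\{x,y\}$. At most $d(x)+d(y)-\Delta-2$ vertices of
  $N$ have degree less than $\Delta$. If $xy$ lies in no triangle, then at
  least $\Delta$ vertices of $N$ have degree $\Delta$.
\end{corollary}
\begin{proof}
  Each vertex of $N$ with degree less than $\Delta$ contributes at least $1$
  to the sum in Theorem~\ref{thm:twosided}. If $xy$ lies in no triangle, then
  $\sizeof{N}=d(x)+d(y)-2$.
\end{proof}
The first bound is attained for every $\Delta\geq4$. In the graph $J_\Delta$,
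let $x$ lie on the cycle and let $y$ lie off it. Then $xy$ is critical by
Theorem~\ref{thm:fournier}, and exactly $\Delta-3$ vertices of $N$ have
degree less than $\Delta$.

Suppose, in Corollary~\ref{cor:twosided}, that $x$ has degree $\Delta$ and
has at most two neighbors of degree $\Delta$. The bound is then at most
$\Delta-3$, and the neighbors of $x$ already exhaust it. Hence every vertex
of $N(y)-N(x)$ has degree $\Delta$. This special case is a theorem of Cao,
Chen, and Shan~\cite[Theorem~1.4]{CCS}. It contains one of the main steps in
the proof of Theorem~\ref{thm:core}, namely that adjacent vertices of degree
$\Delta-1$ have the same neighbors in the core when every edge is critical,
$\chi'(G)=\Delta+1$, and $\Delta(G_\Delta)\leq2$.

When $d(x)=d(y)=k$, the inequality of Theorem~\ref{thm:twosided} can fail by
$1$, as it does for $P^*$. We have not determined how badly it can fail.
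\begin{question}
  Is there an absolute constant $b$ such that the sum in
  Theorem~\ref{thm:twosided} is at most $k+b$ when $d(x)=d(y)=k$?
\end{question}

\end{document}
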